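\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\by}{\boldsymbol y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}
\title{Exact minimax risk and sharp adaptation for blockwise SVD\\ with error in the operator}
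\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a signal from a noisy image when the operator is block-diagonal in known bases, with blocks of size of order $\ell^{d-1}$, and is itself observed in Gaussian noise. Delattre, Hoffmann, Picard and Vareschi found the minimax rate over Sobolev balls up to logarithmic factors. For every $d>1$ we determine the minimax risk up to a factor $1+o(1)$, whatever the relative size of the two noise levels. It is the value of a variational problem involving free convolution with a semicircle law. One estimator attains it without knowing the smoothness of the signal, the degree of ill-posedness or any constant of the two classes. For $d=1$ we show that such sharp adaptation is impossible. The results are applied to blind deconvolution on the sphere.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
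Let $K:\mathbb H\to\mathbb G$ be a linear operator between real Hilbert spaces. We wish to estimate $f\in\mathbb H$ from
\begin{equation}\label{model}
y_n=Kf+n^{-1/2}\dot W,\qquad K_\delta=K+\delta\dot B,
\end{equation}
where $\dot W$ and $\dot B$ are independent Gaussian white noises. The operator is unknown, but it is block-diagonal in known bases, and its $\ell$-th block has size of order $\ell^{d-1}$. The leading example is convolution on the sphere $\mathbb S^2$ by an unknown kernel, for which $d=2$.

This model is due to Delattre, Hoffmann, Picard and Vareschi \cite{DHPV}; for operators without block structure see \cite{EK,HR}. If $f$ has Sobolev smoothness $s$ and $K$ is ill-posed of degree $\nu$, the main theorem of \cite{DHPV} bounds the quadratic risk of an adaptive thresholding estimator by a multiple of
\begin{equation}\label{old}
\big(\delta^2|\log\delta|\big)^{1\wedge 2s/(2\nu+d-1)}\vee\big(n^{-1}\log n\big)^{2s/(2s+2\nu+d)}.
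\end{equation}
Their lower bound is the same expression without the logarithms. Logarithmic losses are also present in later work on needlet estimators \cite{Var} and on Bayesian methods \cite{Trabs}. More is known for diagonal operators. Johannes and Schwarz \cite{JS} obtain the order of the minimax risk and attain it adaptively in a wide range of cases, and Cavalier and Hengartner \cite{CH} prove oracle inequalities when $\delta\lesssim n^{-1/2}$. For known $K$, the exact constant is Pinsker's \cite{Pinsker} and is attained adaptively \cite{CT}. We know of no exact constant for the blockwise model in a regime where the error in the operator matters. This leaves three questions.
\begin{itemize}
\item[i)] What is the minimax risk, up to a factor $1+o(1)$, when $n\to\infty$ and $\delta\to0$ at arbitrary relative speeds?
\item[ii)] Can it be attained with no knowledge of the classes containing $f$ and $K$?
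\item[iii)] What part is played by the size of the blocks?
\end{itemize}

\subsection{Main results and organisation of the paper}
Section \ref{sec:est} describes the model and the estimator. On blocks where the noise in the operator is comparable to the operator, we replace inversion by a noise-corrected Krylov method. Section \ref{sec:main} answers i) and ii) for all $d>1$. Theorems \ref{th:up} and \ref{th:low} are matching upper and lower bounds, block by block. Theorem \ref{th:exact} deduces the exact minimax risk over Sobolev balls and its adaptive attainment; in particular both logarithms in \eqref{old} disappear. Proposition \ref{pr:explicit} evaluates the risk in the main regimes. As for iii), Theorem \ref{th:d1} shows that the answer to ii) is negative for $d=1$. Section \ref{sec:app} treats spherical deconvolution, and the proofs are in Section \ref{sec:proofs}.

\section{Estimation by blockwise SVD}\label{sec:est}
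\subsection{The blockwise model}
Orthonormal bases of $\mathbb H$ and $\mathbb G$ are indexed by the union of disjoint finite sets $\Lambda_\ell$, $\ell\ge1$, with $m_\ell=|\Lambda_\ell|\asymp\ell^{d-1}$. For a block-diagonal $K$, observing \eqref{model} amounts to observing
\[
y_\ell=K_\ell f_\ell+n^{-1/2}\xi_\ell\in\R^{m_\ell},\qquad X_\ell=K_\ell+\delta B_\ell\in\R^{m_\ell\times m_\ell},\qquad \ell\ge1,
\]
where all entries of the $\xi_\ell$ and $B_\ell$ are independent standard Gaussian variables. We take $\delta>0$ and allow $n=\infty$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The classes are those of \cite{DHPV}. For $s,M>0$, $\nu\ge0$ and $Q=(Q_1,Q_2)$,
\begin{align*}
\mathcal W^s(M)&=\Big\{f:\ \sum_\ell\ell^{2s}\|f_\ell\|^2\le M^2\Big\},\\
\mathcal G^\nu(Q)&=\big\{K\text{ block-diagonal}:\ \|K_\ell^{-1}\|\le Q_1\ell^\nu,\ \|K_\ell\|\le Q_2\ell^{-\nu}\text{ for all }\ell\big\}.
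\end{align*}
As in the lower bound of \cite{DHPV}, we assume $q=Q_1Q_2>1$. The singular values of $K_\ell$ lie in $[a_\ell,qa_\ell]$, where $a_\ell=\ell^{-\nu}/Q_1$. The two noise levels of block $\ell$ are measured by
\begin{equation}\label{sv}
\sigma_\ell^2=\delta^2m_\ell/a_\ell^2,\qquad v_\ell=m_\ell/(na_\ell^2).
\end{equation}

\subsection{Reconstruction by inversion and Krylov projection}
Each block is treated separately, so we drop the index $\ell$. Put
\[
J=\lceil\log\log(m+20)\rceil\ge2,\qquad \bar X=\frac{X}{\delta\sqrt m},\qquad \bar y=\frac{y}{\delta\sqrt m}.
\]
We first define a vector $\widetilde f$ by one of three rules.

\smallskip\noindent(a) \emph{If $\|\bar X^{-1}\|\le1/J$}, let $z=X^{-1}y$, $w=n^{-1}\|X^{-1}\|_F^2$ and $\widetilde f=(1-w/\|z\|^2)_+\,z$.

\smallskip\noindent(b) \emph{If (a) does not apply and $\|\bar X\|\le J^2$}, let $S=\bar X\bar X^T$ and, for $0\le k\le J$,
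\begin{equation}\label{rec}
\tau_k=\frac{\tr S^k}m,\qquad \phi_k=\bar X^TS^k\bar y,\qquad
\widehat\beta_k=\bar y^TS^k\bar y-\frac{\tau_k}{n\delta^2}+\sum_{j=0}^{k-1}\tau_j\widehat\beta_{k-1-j}.
\end{equation}
Let $\widetilde f=\sum_k\widehat c_k\phi_k$, where $\widehat c$ is the minimiser of least norm of
\[
\Big\|\sum_{k=0}^Jc_k\phi_k\Big\|^2-2\sum_{k=0}^Jc_k\widehat\beta_k\qquad\text{subject to }\max_k|c_k|\le2^{J+1}.
\]

\noindent(c) \emph{Otherwise}, let $\widetilde f=0$.

\smallskip\noindent The estimator on the block is
\[
\widehat f=\widetilde f\,\mathbf 1_{\cT},\qquad \cT=\big\{\|y\|^2>(1+m^{-1/4})m/n\big\},
\]
and $\widehat f_{n,\delta}$ is obtained by assembling the blocks. It depends only on the data, the noise levels and the partition.

The number $\widehat\beta_k$ estimates $\langle\phi_k,f\rangle$, the last two terms in \eqref{rec} being corrections for the two noises. Thus rule (b) estimates the projection of $f$ on a Krylov space, and it remains meaningful when $X$ is singular.

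\section{Main results}\label{sec:main}
\subsection{The exact minimax risk}
Let $\mathcal M$ be the set of symmetric probability measures on $\{t:1\le|t|\le q\}$. For $\mu\in\mathcal M$ and $\sigma>0$, let $U$ be the set of $x\in\R$ for which the equation
\begin{equation}\label{sub}
\zeta+\sigma^2\int\frac{\mu(dt)}{\zeta-t}=x
\end{equation}
has a root with $\im\zeta>0$. This root is unique and is denoted by $\omega(x)$. The measure $\mu_\sigma(dx)=(\pi\sigma^2)^{-1}\im\omega(x)\mathbf 1_U(x)\,dx$ is the free convolution of $\mu$ with the semicircle law of variance $\sigma^2$ \cite{Biane}. For $\rho\in\mathcal M$ and $r,v\ge0$, set
\[
k(x,t)=\frac{\sigma^2}{|\omega(x)-t|^2},\qquad F(x,h)=r\int(1-th)^2k(x,t)\rho(dt)+vh^2,
\]
\begin{equation}\label{Psi}
\Phi(\sigma,r,v,\mu,\rho)=\int_U\min_{h\in\R}F(x,h)\,\mu_\sigma(dx),\qquad
\Psi(\sigma,r,v)=\max_{\mu,\rho\in\mathcal M}\Phi(\sigma,r,v,\mu,\rho).
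\end{equation}
Here $\mu$ represents the singular values of a block, $r\rho$ the distribution of the energy of the signal among them, and $h$ the weight given to a noisy singular value $x$.

\begin{theorem}[Upper bound]\label{th:up}
Let $d>1$, $\nu\ge0$, $Q_1Q_2>1$ and $\eta>0$. There exist $\delta_0,C>0$ such that, for all $\delta\le\delta_0$, $n\in[1,\infty]$, $f\in\mathbb H$ and $K\in\mathcal G^\nu(Q)$,
\[
\E\|\widehat f_{n,\delta}-f\|^2\le(1+\eta)\sum_{\ell\ge1}\Psi(\sigma_\ell,\|f_\ell\|^2,v_\ell)+\frac Cn.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{th:low}
Under the same assumptions there exist $\delta_0,C>0$ such that, for all $\delta\le\delta_0$, $n\in[1,\infty]$ and all summable sequences $r_\ell\ge0$,
\[
\inf_{\check f}\ \sup_{\|f_\ell\|^2\le r_\ell\ \forall\ell,\ K\in\mathcal G^\nu(Q)}\E\|\check f-f\|^2\ge(1-\eta)\sum_{\ell\ge1}\Psi(\sigma_\ell,r_\ell,v_\ell)-\frac Cn,
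\]
where the infimum is over all estimators.
\end{theorem}

For Sobolev balls, define
\[
\mathcal R_{n,\delta}=\sup\Big\{\sum_\ell\Psi(\sigma_\ell,r_\ell,v_\ell):\ r_\ell\ge0,\ \sum_\ell\ell^{2s}r_\ell\le M^2\Big\}.
\]

\begin{theorem}[Exact risk and sharp adaptation]\label{th:exact}
Let $d>1$. For all $s,M>0$, $\nu\ge0$ and $Q$ with $Q_1Q_2>1$, as $n\to\infty$ and $\delta\to0$ in any manner,
\[
\inf_{\check f}\sup_{f\in\mathcal W^s(M),\,K\in\mathcal G^\nu(Q)}\E\|\check f-f\|^2\ \sim\ \mathcal R_{n,\delta}\ \sim\sup_{f\in\mathcal W^s(M),\,K\in\mathcal G^\nu(Q)}\E\|\widehat f_{n,\delta}-f\|^2.
\]
Moreover $\mathcal R_{n,\delta}\asymp(\delta^2)^{1\wedge2s/(2\nu+d-1)}\vee n^{-2s/(2s+2\nu+d)}$.
\end{theorem}

To evaluate $\mathcal R_{n,\delta}$, put $p=2\nu+d$, $\psi(\sigma)=\Psi(\sigma,1,0)$ and
\[
\mathcal P_n=\sup\Big\{\sum_\ell\frac{r_\ell v_\ell}{r_\ell+v_\ell}:\sum_\ell\ell^{2s}r_\ell\le M^2\Big\},\qquad
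\mathcal D_\delta=M^2\sup_\ell\ell^{-2s}\psi(\sigma_\ell).
\]
Thus $\mathcal P_n$ is Pinsker's value for a known operator and $\mathcal D_\delta=\mathcal R_{\infty,\delta}$.

\begin{proposition}\label{pr:explicit}
Assume in addition that $m_\ell\sim\kappa\ell^{d-1}$. Then
\begin{align*}
\mathcal P_n&\sim\frac{2s+p}pM^2\Big(\frac{\kappa Q_1^2s}{nM^2(s+p)(2s+p)}\Big)^{2s/(2s+p)},\\
\mathcal D_\delta&\sim
\begin{cases}
M^2Q_1^2\delta^2\,\sup_\ell m_\ell\ell^{2\nu-2s}&\text{if }2s\ge p-1,\\[2pt]
M^2(\kappa Q_1^2\delta^2)^{2s/(p-1)}\max_{\sigma>0}\sigma^{-4s/(p-1)}\psi(\sigma)&\text{if }2s<p-1.
\end{cases}
\end{align*}
If $\mathcal D_\delta/\mathcal P_n$ tends to $0$ or to $\infty$, then $\mathcal R_{n,\delta}\sim\mathcal P_n\vee\mathcal D_\delta$. If $2s>p-1$, then in every regime
\begin{equation}\label{mixed}
\mathcal R_{n,\delta}\sim\max_{0\le\theta\le1}\big\{\theta^{p/(2s+p)}\mathcal P_n+(1-\theta)\mathcal D_\delta\big\}.
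\end{equation}
\end{proposition}

The assumption $d>1$ cannot be removed from the adaptation statement.

\begin{theorem}[No sharp adaptation for $d=1$]\label{th:d1}
Let $m_\ell=1$ for all $\ell$, $0<s<\nu$ and $n=\infty$. There exist $(M,Q)$ and $(M',Q')$, with $Q_1Q_2>1$ and $Q_1'Q_2'>1$, such that no family of estimators has a maximal risk equivalent to the minimax risk, as $\delta\to0$, over both $\mathcal W^s(M)\times\mathcal G^\nu(Q)$ and $\mathcal W^s(M')\times\mathcal G^\nu(Q')$.
\end{theorem}

\subsection{Discussion}
\subsubsection*{Between diagonal and full blocks}
In \cite[Section 3.2]{DHPV} it is suggested that suitable conditions on $K$ should produce the exponents $2s/(2\nu+\alpha)$ for $\alpha$ between $0$ and $d-1$. Let $0<\alpha\le d-1$, and suppose that $K$ is block-diagonal for a known subdivision of each $\Lambda_\ell$ into sets of size $\asymp\ell^\alpha$. Our proofs work one block at a time, so Theorems \ref{th:up} and \ref{th:low} hold with sums over the smaller blocks. These have $\sigma^2\asymp\delta^2\ell^{2\nu+\alpha}$, while the sum of their parameters $v$ at level $\ell$ is still $v_\ell$. By \eqref{sandwich} below, the minimax risk is of order $(\delta^2)^{1\wedge2s/(2\nu+\alpha)}\vee n^{-2s/(2s+p)}$, and it is again attained adaptively with the exact constant.

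\subsubsection*{Relation to other works}
The kernel $k$ is the eigenvector overlap of free probability \cite{Biane,Biane2}. It underlies the matrix denoiser of Bun, Allez, Bouchaud and Potters \cite{BABP}; see also \cite{FNS}. The closest work in this direction is by Lolas and Ying \cite{LY}. Motivated in part by noisy linear systems, they find the best spectral estimator of a function of a noisy symmetric matrix, such as its inverse. Bayes optimality of spectral denoisers is studied in \cite{PM,Sem}, in the latter through polynomial filters. Minimising a risk estimate over a Krylov space is used for linear regression in \cite{LGH}. Rule (a) and the threshold $\cT$ follow the penalised blockwise Stein method \cite{CT}.

Two further ingredients are needed here. The recursion \eqref{rec} estimates the risk of a polynomial filter for an arbitrary signal. The lower bound must cover estimators that are nonlinear in $y$, under priors where $f$ and $K$ are dependent; this is done in Lemma \ref{le:core}.

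\subsubsection*{What is not covered}
We have no closed form for $\Psi$ and no rate for the $o(1)$ terms. We do not determine the exact constant when $d=1$ or $Q_1Q_2=1$. For $d>1$ and $Q_1Q_2=1$, the upper bound without logarithms holds by inclusion of the classes.

\section{Application to blind deconvolution}\label{sec:app}
Let $\mathbb H=\mathbb G=L^2(\mathbb S^2)$ and $Kf(x)=\int_{SO(3)}g(u)f(u^{-1}x)\,du$. The real spherical harmonics of degree $\ell-1$ span a space of dimension $m_\ell=2\ell-1$ that is stable under $K$, and $K_\ell$ is the corresponding Fourier coefficient of $g$; see \cite[Section 4.1]{DHPV}. The classes $\mathcal G^\nu(Q)$ consist of ordinary smooth kernels, which may be signed distributions. Theorem \ref{th:exact} applies with $d=2$, $\kappa=2$ and $p=2\nu+2$. The minimax risk has order
\[
(\delta^2)^{1\wedge2s/(2\nu+1)}\vee n^{-s/(s+\nu+1)},
\]
and $\widehat f_{n,\delta}$ attains its exact constant. For $s>\nu+\frac12$, the risk is given by \eqref{mixed} with
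\[
\mathcal D_\delta\sim M^2Q_1^2\delta^2\max_{\ell\ge1}(2\ell-1)\ell^{-2(s-\nu)}.
\]
When $\mathcal P_n\asymp\mathcal D_\delta$, it is in general neither their sum nor their maximum. If $g$ is required to be a probability density, the upper bound remains valid; our lower bound is for the unrestricted class.

\section{Proofs}\label{sec:proofs}
\subsection{Preliminary estimates}
Dividing $X$, $y$, $\delta$ and $n^{-1/2}$ by $a_\ell$ does not change the estimator. So each block reduces to
\begin{equation}\label{block}
X=K+\sigma m^{-1/2}B,\qquad y=Kf+(v/m)^{1/2}\xi,
\end{equation}
where $K$ is an $m\times m$ matrix with singular values in $[1,q]$. In this normalisation $\delta^2=\sigma^2/m$ and $1/n=v/m$. We write
\[
V=\frac{rv}{r+v}\quad(0/0=0),\qquad\Psi_0=V+\sigma^2r.
\]
We use the Gaussian Poincar\'e inequality and the bound $\PP(\|B\|>2\sqrt m+t)\le e^{-t^2/2}$ \cite[Theorem II.13]{DS}.

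\subsubsection*{Free convolution}
Let $G_\mu(\zeta)=\int(\zeta-t)^{-1}\mu(dt)$ and $H(\zeta)=\zeta+\sigma^2G_\mu(\zeta)$. We need the following results of Biane \cite{Biane}. For $z\in\C^+$, the equation $H(\zeta)=z$ has a unique root $\omega(z)\in\C^+$. The map $\omega$ is analytic and extends continuously to $\R$, and
\[
G_{\mu_\sigma}=G_\mu\circ\omega,\qquad \omega(z)=z-\sigma^2G_{\mu_\sigma}(z),\qquad |G_{\mu_\sigma}|\le1/\sigma.
\]
For real $x$, \eqref{sub} has a root in $\C^+$ exactly when $\im\omega(x)>0$, and this root is $\omega(x)$. The imaginary part of \eqref{sub} gives
\begin{equation}\label{one}
\int k(x,t)\mu(dt)=1,\qquad x\in U.
\end{equation}
In particular $\im\omega\le\sigma$ on $U$ and $U\subset[-q-2\sigma,q+2\sigma]$.

The function $1/(\omega(z)-t)$ maps $\C^+$ into the lower half-plane, is analytic at infinity and behaves there like $1/z$. Hence it is the Cauchy transform of a probability measure $P(t,dx)$, whose support is bounded uniformly in $|t|\le q$. By Stieltjes inversion, $P(t,dx)=k(x,t)\mu_\sigma(dx)$ on $U$, and the rest of $P(t,\cdot)$ is carried by $\{x:\omega(x)=t\}$. Also $\int P(t,\cdot)\mu(dt)=\mu_\sigma$. Expanding $1/(\omega(z)-t)$ at infinity shows that the moments $M_k(t)=\int x^kP(t,dx)$ are the polynomials defined by
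\begin{equation}\label{Mk}
M_0=1,\qquad M_{k+1}(t)=tM_k(t)+\sigma^2\sum_{j=0}^{k-1}\Big(\int M_j\,d\mu\Big)M_{k-1-j}(t).
\end{equation}
For a function $h$, put
\[
\mathcal L(h)=r\iint(1-th(x))^2P(t,dx)\rho(dt)+v\int h^2\,d\mu_\sigma.
\]

\begin{lemma}\label{le:Psi}
\begin{itemize}
\item[(i)] $\Phi$ is jointly continuous, $\mathcal M$ having the weak topology. Hence $\Psi$ is continuous. It is homogeneous of degree one in $(r,v)$.
\item[(ii)] $V\vee\dfrac{\sigma^2r}{\sigma^2+4}\le\Psi\le r\wedge\big((1+2\sigma)V+\sigma^2r\big)$, and
\begin{equation}\label{sandwich}
V\vee r\psi(\sigma)\le\Psi\le r\psi(\sigma)+2V.
\end{equation}
\item[(iii)] $\Psi/\Psi_0\to1$ as $\sigma\to0$, uniformly in $r>0$ and $v\ge0$.
\item[(iv)] The infimum of $\mathcal L(h)$ over odd polynomials $h$ is at most $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $h=0$ if $|\omega|\le1/2$, and $h=\re(1/\omega)$ otherwise, in which case $|1-th|\le|\omega-t|/|\omega|$. This shows that $\min_hF\le4(\sigma^2r+v)$. Consider a convergent sequence of parameters, with subordination functions $\omega_j$, and let $U,\omega$ correspond to the limit. If $x\in U$, Hurwitz's theorem and uniqueness give $\omega_j(x)\to\omega(x)$, so $\min_hF(x,h)$ converges. If $x\notin U$, then $\im\omega_j(x)\to0$, since a limit point in $\C^+$ would solve \eqref{sub}. Dominated convergence applies, and $\mathcal M$ is compact.

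(ii) Suppose that $\rho=\mu$. Let $e_1$, $e_2$ and $\varsigma^2$ be the mean, second moment and variance of the probability measure $k(x,t)\mu(dt)$. Then
\begin{equation}\label{var}
\min_hF(x,h)=r\,\frac{r\varsigma^2+v}{re_2+v}.
\end{equation}
Let $\mu$ be uniform on $\{-1,1\}$, and put $b=1+|\omega|^2$ and $u=\re\omega$. Then \eqref{one} reads $b(b-\sigma^2)=4u^2$, so $b\le\sigma^2+4$. Moreover $e_1=2u/b$, $e_2=1$ and $\varsigma^2=\sigma^2/b$. This proves the lower bound.

The choice $h=0$ gives $\Psi\le r$, which settles the upper bound for $\sigma\ge1$. Let $\sigma<1$. Then $H(0)=0$ and $H'(0)=1-\sigma^2\int t^{-2}d\mu\ge1-\sigma^2$. Near $0$, $\omega$ is therefore the local inverse of $H$, and $P(0,\cdot)$ has an atom of mass $H'(0)$ at $0$. Its mass on $U$ is thus at most $\sigma^2$, that is, $\int|\omega|^{-2}d\mu_\sigma\le1$. Take $h=c\re(1/\omega)$ with $c=r/(r+v)$. Since $|1-th|\le1-c+c|\omega-t|/|\omega|$, Minkowski's inequality gives
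\[
\Phi\le r(1-c+c\sigma)^2+vc^2\le(1+2\sigma)V+\sigma^2r.
\]
Finally, the minimiser of $F(x,\cdot)$ satisfies $|h|\le1$, because $|t|\ge1$. So $r\psi\le\Psi\le r\psi+v$. With $\Psi\le r$ and $r\wedge v\le2V$, this gives \eqref{sandwich}.

(iii) Fix $0<\eta<q-1$. Let $\rho=\mu$ have a smooth density supported by $\{1\le|t|\le1+\eta\}$, so that $G_\mu$ is bounded on $\C^+$. We have $\omega-e_1=\sigma^2\overline{G_\mu(\omega)}$ and $\int|\omega-t|^2k\,d\mu=\sigma^2$. Hence $\varsigma^2=\sigma^2-\sigma^4|G_\mu(\omega)|^2$. By \eqref{var},
\[
\Psi\ge\frac{1-C_\eta\sigma^2}{(1+\eta)^2}\cdot\frac{r(r\sigma^2+v)}{r+v}=\frac{1-C_\eta\sigma^2}{(1+\eta)^2}\,(\Psi_0-\sigma^2V)
\]
for small $\sigma$. The reverse inequality is in (ii).

(iv) On $U$, let $h^*(x)$ minimise $F(x,\cdot)$. Off $U$, let $h^*=\omega^{-1}\mathbf 1_{\{|\omega|\ge1\}}$. The function $h^*$ is bounded and odd, and $\mathcal L(h^*)=\Phi$. It can be approximated by odd polynomials in $L^2$ of the symmetric, compactly supported measure $\int P(t,\cdot)\rho(dt)+\mu_\sigma$.
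\end{proof}

\subsubsection*{Large blocks}
Set
\[
\bX=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad\bff=\begin{pmatrix}0\\f\end{pmatrix},\qquad\by=\begin{pmatrix}y\\0\end{pmatrix}.
\]
Define $\bK$ in the same way as $\bX$, and put $\bW=\bX-\bK$ and $\Tr=(2m)^{-1}\tr$. If $\bW'$ is an independent copy of $\bW$, then $\E[\bW'\bX^j\bW'\mid X]$ equals $\sigma^2\Tr(\bX^j)I$ for even $j$, and $\sigma^2m^{-1}\bX^j$ for odd $j$. Gaussian integration by parts therefore gives
\begin{equation}\label{ibp}
\E[\bX^k\bW]=\sigma^2\sum_{j=0}^{k-1}\E\big[\Tr(\bX^j)\bX^{k-1-j}\big]+\frac{\sigma^2}m\Big\lfloor\frac k2\Big\rfloor\E[\bX^{k-1}].
\end{equation}

\begin{lemma}\label{le:mom}
In \eqref{block}, let $m\to\infty$, and let the noise parameters converge to $\sigma\in(0,\infty)$ and $v\in[0,\infty)$. Suppose that the empirical spectral law of $\bK$ tends to $\mu$, and that the spectral measure of $\bff$ for $\bK$ tends to $r\rho$.
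\begin{itemize}
\item[(i)] For every odd polynomial $h$, $\E\|h(\bX)\by-\bff\|^2\to\mathcal L(h)$.
\item[(ii)] The empirical spectral law of $\bX$ tends weakly in probability to $\mu_\sigma$. For every $h\in\R$, the spectral measure of $\bff-h\by$ for $\bX$ tends weakly in probability to a measure whose restriction to $U$ is $F(x,h)\mu_\sigma(dx)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a polynomial. By the Poincar\'e inequality, $\Tr\varphi(\bX)$ and the bilinear forms of $\varphi(\bX)$ in $\bff,\by$ have variances $O(1/m)$. Comparing \eqref{ibp} with \eqref{Mk}, we obtain by induction $\|\E\bX^k-M_k(\bK)\|\to0$ for every $k$. Hence $\Tr\varphi(\bX)\to\int\varphi\,d\mu_\sigma$. Since $\E\by=\bK\bff$, the forms $\langle\bff,\varphi(\bX)\bff\rangle$, $\langle\by,\varphi(\bX)\bff\rangle$ and $\langle\by,\varphi(\bX)\by\rangle$ converge in $L^2$ to
\[
r\iint t^i\varphi(x)P(t,dx)\rho(dt)+\mathbf 1_{\{i=2\}}\,v\int\varphi\,d\mu_\sigma,\qquad i=0,1,2,
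\]
respectively. This gives (i), and (ii) follows by the method of moments.
\end{proof}

\subsection{Proof of Theorem \ref{th:up}}
\begin{proposition}\label{pr:up}
Given $q>1$ and $\eta>0$, there exist $m_0,\sigma_0,C$ such that in \eqref{block}, with $r=\|f\|^2$,
\[
\E\|\widehat f-f\|^2\le(1+\eta)\Psi(\sigma,r,v)+
\begin{cases}ve^{-m^{1/3}}&\text{if }m\ge m_0,\\ Cv&\text{if }m<m_0\text{ and }\sigma\le\sigma_0.\end{cases}
\]
\end{proposition}

The theorem follows by summation. Indeed, since $d>1$, only finitely many blocks have $m_\ell<m_0$, these have $\sigma_\ell\le\sigma_0$ for small $\delta$, and $\sum_\ell v_\ell e^{-m_\ell^{1/3}}\le C/n$.

We now prove the proposition. The case $r=v=0$ is trivial and is excluded. Constants $c,C$ depend only on $q$. The letter $\Gamma$ denotes quantities of the form $(CJ)^{CJ}$, so that $\Gamma=m^{o(1)}$.

\medskip\noindent$\bullet$ \emph{The exceptional event.}
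Let $\gamma=3\sigma+\sqrt\sigma$ and $\cE=\{\|X-K\|\le\gamma\}$. Then $\PP(\cE^c)\le e^{-m(1+1/\sigma)/2}$. Under each of the three rules, $\|\widetilde f\|\le\Gamma\|y\|/\sigma$. As $y$ and $X$ are independent, and $\Psi\ge r(1\wedge\sigma^2)/5$,
\begin{equation}\label{bad}
\E[\|\widehat f-f\|^2;\cE^c]\le C(1\wedge\sigma^3)e^{-m/4}(r+v)\le Ce^{-m/4}\big((1\wedge\sigma)\Psi+v\big).
\end{equation}
If $\sigma\le1/16$, then $\gamma\le1/2$. If $\sigma\le1/(8J)$, then on $\cE$ rule (a) is used and $\|\widetilde f\|\le2\|y\|$. Thus, whatever the value of $\sigma$,
\begin{equation}\label{crude}
\|\widetilde f\|\le\Gamma\|y\|\quad\text{on }\cE.
\end{equation}

\medskip\noindent$\bullet$ \emph{Inversion.}
Let $\sigma\le1/16$. On $\cE$, define $z$ and $w$ as in rule (a), whether or not that rule is used, and set
\[
f^{S}=(1-w/\|z\|^2)_+z,\qquad f^\circ=\frac r{r+w}\,z.
\]
Given $X$, the vector $z$ is Gaussian with mean $\vartheta=f-X^{-1}(X-K)f$. Its covariance has trace $w$ and norm at most $4v/m$. We have $cv\le w\le(1-\gamma)^{-2}v$ and $\|\vartheta-f\|\le2\gamma\sqrt r$. Expanding the square gives
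\[
\E[\|f^\circ-f\|^2\mid X]\le(1+4\gamma)\frac{rw}{r+w}+(1-\gamma)^{-2}\|(X-K)f\|^2.
\]
Since $\E\|(X-K)f\|^2=\sigma^2r$, and by a direct computation for the second bound,
\begin{equation}\label{circ}
\E[\|f^\circ-f\|^2;\cE]\le(1+C\gamma)\Psi_0,\qquad\E[\|f^\circ\|^2;\cE]\le\frac{Cr^2}{r+v}.
\end{equation}
Distinguishing the cases $\|z\|^2\ge w$ and $\|z\|^2<w$, we find
\[
\|f^S-f^\circ\|\le\frac{\sqrt w}{r+w}\,\big|\|z\|^2-r-w\big|.
\]
Given $X$, the variable $\|z\|^2-r-w$ has mean at most $C\gamma r$ in absolute value and variance at most $Cv(r+v)/m$. Hence
\begin{equation}\label{stein}
\E[\|f^S-f^\circ\|^2;\cE]\le C\gamma^2V+Cv/m.
\end{equation}

\medskip\noindent$\bullet$ \emph{Krylov projection.}
Let $\beta_k=\langle\phi_k,f\rangle$. Under rule (b), the definition of $\widehat c$ implies that for all coefficients with $|c_k|\le2^{J+1}$, possibly random,
\begin{equation}\label{oracle}
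\|\widetilde f-f\|^2\le\Big\|\sum_kc_k\phi_k-f\Big\|^2+\Xi,\qquad\Xi=2^{J+3}\sum_{k=0}^J|\widehat\beta_k-\beta_k|.
\end{equation}
We put $\Xi=0$ under the other rules. We claim that
\begin{equation}\label{Xi}
\E\,\Xi\le\Gamma m^{-1/2}(r+v)\qquad\text{if }\sigma\ge1/(8J).
\end{equation}
To see this, let
\[
R_k=\beta_k-\bar y^TS^k\bar y+\frac v{\sigma^2}\tau_k-\sum_{j<k}\tau_j\beta_{k-1-j},
\]
and note that $v/\sigma^2=1/(n\delta^2)$. Write $\beta_k=\bar y^TS^kKf/\sigma+\bar y^TS^kBf/\sqrt m$. The first term has the same expectation as $\bar y^TS^k\bar y-v\tau_k/\sigma^2$. For the second, use the upper right block of \eqref{ibp}, applied to $\bar X$ with exponent $2k$. It shows that this term has expectation $\sum_{j<k}\E[\tau_j\beta_{k-1-j}]+(k/m)\E\beta_{k-1}$. Therefore $\E R_k=(k/m)\E\beta_{k-1}$. Term-by-term differentiation bounds the gradient of $R_k$ with respect to $(B,\xi)$ by
\[
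Cm^{-1/2}(k+1)^2(1+\|\bar X\|)^{2k+1}\big(\|\bar y\|+\sqrt r+\sqrt v/\sigma\big)^2.
\]
Now $\|\bar X\|\le8qJ+\|B\|/\sqrt m$, so its moments of order at most $CJ$ are bounded by $\Gamma$. The Poincar\'e inequality gives $\E R_k^2\le\Gamma(r+v)^2/m$. By \eqref{rec},
\[
\beta_k-\widehat\beta_k=R_k+\sum_{j<k}\tau_j(\beta_{k-1-j}-\widehat\beta_{k-1-j}).
\]
Under rule (b) we have $\tau_j\le J^{4j}$, and induction yields $|\beta_k-\widehat\beta_k|\le(2J^4)^k\max_{i\le J}|R_i|$. This proves \eqref{Xi}.

\medskip\noindent$\bullet$ \emph{Large blocks, before thresholding.}
It is enough to prove the first bound of the proposition along a subsequence of any given sequence of problems with $m\to\infty$. Put $u=\|Kf\|^2/v\in[0,\infty]$. Then $r/v\le u\le q^2r/v$, and Lemma \ref{le:Psi} gives $r\le(1+u)\Psi$. In this step we assume $u\ge m^{-1/4}/2$ and show that
\begin{align}
\E[\|\widetilde f-f\|^2;\cE]&\le(1+o(1))\Psi,\label{c1}\\
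\E[\|\widetilde f-f\|^2\vee r;\cE]&\le(1+o(1))\Psi\qquad\text{if }u\to0.\label{c2}
\end{align}
Since $v\le Cm^{1/4}r$, we have $v/m=o(\Psi)$. If $\sigma\ge1/(8J)$, then $\Psi\ge cr/J^2$ and \eqref{Xi} applies. Otherwise $\Xi=0$ on $\cE$. In both cases $\E[\Xi;\cE]=o(\Psi)$.

Suppose first that $\sigma\to0$. On $\cE$ the condition number of $X$ is at most $2q+1$, so rule (c) is not used for large $m$. Under rule (b), which requires $\sigma\ge1/(8J)$, apply \eqref{oracle} to the vector
\[
\big(I-(I-\|\bar X\|^{-2}\bar X^T\bar X)^{J+1}\big)f^\circ=\frac r{r+w}\sum_{k=0}^J(-1)^k\binom{J+1}{k+1}\|\bar X\|^{-2k-2}\phi_k.
\]
Its coefficients are admissible because $\|\bar X\|\ge1$. Its distance to $f^\circ$ is at most $e^{-cJ}\|f^\circ\|$, and $e^{-cJ}r=o(\Psi)$. Under rule (a), use \eqref{stein}. Altogether, on $\cE$,
\[
\|\widetilde f-f\|\le\|f^\circ-f\|+\zeta,\qquad\text{with }\E[\zeta^2;\cE]=o(\Psi).
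\]
Then \eqref{c1} follows from the first bound in \eqref{circ} and Lemma \ref{le:Psi}(iii). If $u\to0$, the second bound in \eqref{circ} is $o(r)$, and \eqref{c2} follows.

Suppose next that $\sigma$ stays away from $0$. On $\cE$ we have $\|\bar X\|\le C$, so rule (b) is used for large $m$. Taking all $c_k=0$ in \eqref{oracle} proves \eqref{c2}. It also proves \eqref{c1} if $\sigma\to\infty$ or $v/r\to\infty$, since then $\Psi\sim r$. In the remaining case we may take $r=1$ by homogeneity, and assume by compactness that the hypotheses of Lemma \ref{le:mom} hold. For a fixed odd polynomial $h$, the nonzero block of $h(\bX)\by$ is a combination of finitely many $\phi_k$ with bounded coefficients. It is admissible in \eqref{oracle} for large $m$. So the upper limit of the left side of \eqref{c1} is at most $\inf_h\mathcal L(h)$. By Lemma \ref{le:Psi}(iv) and (i), this is at most $\lim\Psi$, which is positive. Thus \eqref{c1} holds.

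\medskip\noindent$\bullet$ \emph{Large blocks, thresholding.}
For $v>0$,
\[
\|y\|^2/v-1-u=2\langle Kf,\xi\rangle/\sqrt{vm}+\big(\|\xi\|^2/m-1\big).
\]
If $u\le m^{-1/4}/2$, Gaussian and $\chi^2$ tail bounds give $\PP(\cT)\le Ce^{-c\sqrt m}$. By \eqref{crude} and the Cauchy--Schwarz inequality, the risk on $\cE$ is at most $(1+u)\Psi+\Gamma ve^{-c\sqrt m}$.

If $m^{-1/4}/2<u<2m^{-1/4}$, use \eqref{c2} and $\|\widehat f-f\|^2\le\|\widetilde f-f\|^2\vee r$.

If $u\ge2m^{-1/4}$, use \eqref{c1} and Chebyshev's inequality, which gives
\[
r\,\PP(\cT^c)\le\frac{16(1+u)^2}{mu^2}\,\Psi=o(\Psi).
\]
For $v=0$ this probability vanishes. Together with \eqref{bad}, the three cases prove the first bound of the proposition.

\medskip\noindent$\bullet$ \emph{Bounded blocks.}
Let $m<m_0$ and let $\sigma$ be small. On $\cE$ we have $\widetilde f=f^S$, and on $\cE\cap\cT^c$ we have $\|f^S\|^2\le4\|y\|^2\le8v$. By \eqref{stein}, $\E[\|\widehat f-f^\circ\|^2;\cE]\le Cv$. The second bound of the proposition now follows from \eqref{circ}, \eqref{bad}, Lemma \ref{le:Psi}(iii) and $(a+b)^2\le(1+\epsilon)a^2+(1+1/\epsilon)b^2$. \qed

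\subsection{Proof of Theorem \ref{th:low}}
Let $\cB_m(\sigma,r,v)$ be the supremum of the Bayes risks in \eqref{block}, over priors under which $\|f\|^2\le r$ and the singular values of $K$ lie in $[1,q]$. It is nondecreasing in $\sigma$ and $v$, since the statistician can add noise. It is homogeneous in $(r,v)$.

We write $\mmse(T|Y)=\E\|T-\E[T|Y]\|^2$ and use the following \emph{stability property}. Consider two sequences of pairs $(T,Y)$ and $(T',Y')$, with $\|T\|$ and $\|T'\|$ bounded in $L^4$. If $\|T-T'\|\to0$ in probability and $\PP(Y\ne Y')\to0$, then $\mmse(T|Y)-\mmse(T'|Y')\to0$. Indeed, projecting a Bayes rule on the ball of radius $A$ costs $O(A^{-2})$, and the risks of a bounded rule in the two problems differ by $o(1)$.

\subsubsection*{Small error in the operator}
\begin{lemma}\label{le:small}
As $\sigma\to0$, uniformly in $m,r,v$, we have $\cB_m(\sigma,r,v)\ge(1-o(1))\Psi(\sigma,r,v)-V/m$.
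\end{lemma}

\begin{proof}
Let $r>0$, let $g$ be uniform on the sphere of radius $\sqrt r$, let $y=g+(v/m)^{1/2}\xi$, and put $\bar g=\E[g|y]$. We first show that
\begin{equation}\label{sphere}
\E\|g-\bar g\|^2\ge(1-1/m)V,\qquad\E\|\bar g\|^2\ge\frac{r^2}{r+v}.
\end{equation}
The best linear rule has risk $V$, which gives the second inequality. For the first, assume $m\ge2$ and $v>0$. Then $\bar g=\sqrt r\,A(\varkappa)y/\|y\|$, where $\varkappa=m\sqrt r\|y\|/v$ and $A=\varphi'/\varphi$. Here $\varphi$ is the Laplace transform of a coordinate of the uniform law on the unit sphere. It is log-convex and satisfies $\varphi''+(m-1)\varphi'/\varkappa=\varphi$. Hence
\[
0\le A'=1-A^2-(m-1)A/\varkappa,\qquad\text{so that}\qquad\varkappa A\ge(m-1)\frac{A^2}{1-A^2}.
\]
Now $\E[\varkappa A]=(m/v)\E\langle g,y\rangle=mr/v$. Jensen's inequality gives $1-\E A^2\ge(1-1/m)v/(r+v)$, and \eqref{sphere} follows.

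Fix $\tau>0$ and $\eta>0$ with $1+2\eta\le q$. Let $W$ be an independent standard Gaussian matrix and $K'=(1+\eta)I+\tau\delta W$. Take $K=K'$ if $\tau\delta\|W\|\le\eta$, and $K=(1+\eta)I$ otherwise. Put $f=K^{-1}g$. This prior is admissible, and $(g,y)$ is independent of $(K,X)$. The decomposition
\[
f-\E[f|X,y]=K^{-1}(g-\bar g)+\big(K^{-1}-\E[K^{-1}|X]\big)\bar g
\]
is orthogonal and $\bar g$ is isotropic. So the Bayes risk is at least
\[
(1+2\eta)^{-2}\,\E\|g-\bar g\|^2+m^{-1}\,\E\|\bar g\|^2\,\mmse(K^{-1}|X),
\]
with the Frobenius norm in the last factor. Set
\[
T=-\frac{(1+\eta)^2}{\tau\delta m}\Big(K^{-1}-\frac I{1+\eta}\Big),\qquad T'=\frac Wm.
\]
If $K=K'$, then $T-T'=-\tau\delta K^{-1}WT'$; otherwise $T=0$. Moreover $\delta\|W\|\to0$ in probability as $\sigma\to0$, uniformly in $m$. Since $\mmse(T'|K'+\delta B)=1/(1+\tau^2)$, stability gives
\[
m^{-1}\mmse(K^{-1}|X)=\frac{\sigma^2}{(1+\eta)^4}\Big(\frac{\tau^2}{1+\tau^2}+o(1)\Big).
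\]
Finally $V+\sigma^2r^2/(r+v)=\Psi_0-\sigma^2V$. We conclude by \eqref{sphere} and Lemma \ref{le:Psi}(iii), taking $\eta$ small and $\tau$ large.
\end{proof}

\subsubsection*{Error of the same size as the operator}
\begin{lemma}\label{le:core}
For all $\sigma>0$ and $v\ge0$, $\liminf_{m\to\infty}\cB_m(\sigma,1,v)\ge\Psi(\sigma,1,v)$.
\end{lemma}

The idea is that, given $X$, the law of $(f,y)$ is almost invariant under rotations which mix nearby singular directions of $X$. This leaves nothing to gain beyond a spectral filter. We use two published results.

The first is the I-MMSE formula \cite{GSV}. If $K$ is square integrable and $X_\chi=K+\chi^{-1/2}B$, then the mutual information is $I(K;X_\chi)=\frac12\int_0^\chi\mmse(K|X_{\chi'})\,d\chi'$.

The second is the logarithmic Sobolev inequality on a product of groups $SO(N_j)$, with $N_j\ge N\ge3$, Haar probability measure and the Frobenius metric \cite[Chapter 5]{Meckes}. For smooth $L>0$ and an absolute constant $C$,
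\begin{equation}\label{lsi}
\int L\log\frac L{\int L}\le\frac CN\int|\nabla\log L|^2L.
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:core}]
By Lemma \ref{le:Psi}(i), it is enough to obtain the lower bound $\Phi(\sigma,r,v,\mu,\rho)$ when $0<r<1$ and $\mu,\rho$ have the same finite support. We argue along a subsequence realising the lower limit.

\medskip\noindent$\bullet$ \emph{The prior.}
Let $D$ be a positive diagonal matrix with entries in the support of $\mu$, whose symmetrised empirical law tends to $\mu$. Put $\varpi=r\,d\rho/d\mu$ and $C_0=\max\varpi$. Take independent $f_0\sim\mathcal N(0,\varpi(D)/m)$ and Haar orthogonal matrices $O_1,O_2$, and set
\[
K=O_1DO_2^T,\qquad f=O_2f_0.
\]
The spectral measure of $\bff$ for $\bK$ tends to $r\rho$ in probability. In particular $\PP(\|f\|>1)\to0$. By stability, replacing $f$ with $0$ on this event changes the Bayes risk by $o(1)$, so we may ignore the constraint $\|f\|\le1$.

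Write $Z=(f,y)$, and let $\Pi$ be its law. The joint law of $(K,Z)$ is invariant under $(K,f,y)\mapsto(R_1KR_2^T,R_2f,R_1y)$ for orthogonal $R_1,R_2$. By averaging over this group we choose an equivariant version of the conditional law of $K$ given $Z$. The pair of norms $(\|f\|,\|y\|)$ is independent of $K$.

\medskip\noindent$\bullet$ \emph{The pair $Z$ carries little information on $K$.}
Two values $z,z'$ of $Z$ with the same pair of norms are exchanged by matrices $R_1,R_2$, each a reflection or the identity. For these, $\|R_1KR_2^T-K\|_F\le4q$. By convexity of relative entropy, the laws of $X_\chi$ given $z$ and given $z'$ have relative entropy at most $8q^2\chi$. Averaging over $z'$ with the same norms as $z$ gives the unconditional law of $X_\chi$. Therefore $I(Z;X_\chi)\le8q^2\chi$.

Put $\Delta_\chi=\E[K|X_\chi,Z]-\E[K|X_\chi]$. The I-MMSE formula, with and without conditioning on $Z$, gives
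\[
\frac12\int_0^\chi\E\|\Delta_{\chi'}\|_F^2\,d\chi'=I(K;X_\chi)-I(K;X_\chi|Z)=I(Z;X_\chi)\le8q^2\chi.
\]
Fix $\epsilon\in(0,1)$. There is thus some $\chi\in[m/\sigma^2,(1+\epsilon)m/\sigma^2]$ such that
\begin{equation}\label{Delta}
\E\|\Delta_\chi\|_F^2\le32q^2/\epsilon.
\end{equation}
Replacing $X$ with $X_\chi$ can only lower the Bayes risk. We make this replacement and write $\Delta=\Delta_\chi$. Along a subsequence, $m/\chi\to\sigma'^2\in[\sigma^2/(1+\epsilon),\sigma^2]$. From now on $U$ and $F$ refer to $\sigma'$.

\medskip\noindent$\bullet$ \emph{The part of $f$ missed by filters.}
Let $\mathcal A\subset U\cap(0,\infty)$ be a finite union of disjoint nondegenerate compact intervals. For small $\eta$, split it into intervals $I_j$ with lengths in $[\eta/2,\eta]$. In the rest of the proof, $c$ and $C$ do not depend on $\eta$ or $m$.

Use the right singular basis of $X$ for $f$ and the left one for $y$, so that $X$ is diagonal. Let $N_j$ be the number of singular values in $I_j$, and let $f_j,y_j\in\R^{N_j}$ be the corresponding subvectors. Let $f_j^\perp$ be the component of $f_j$ orthogonal to $y_j$, and put $f^\perp=(f_j^\perp)_j$. This is an orthogonal projection of $f$ determined by the data. Hence
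\begin{equation}\label{proj}
\mmse(f|X,y)\ge\E\|f^\perp\|^2-\E\big\|\E[f^\perp|X,y]\big\|^2.
\end{equation}
Apply Lemma \ref{le:mom}(ii) conditionally on $(K,f)$. With probability tending to one, $\min_jN_j\ge c\eta m$. Moreover
\[
\|f_j-hy_j\|^2=2\|\mathbf 1_{I_j}(\bX)(\bff-h\by)\|^2\longrightarrow2\int_{I_j}F(x,h)\mu_{\sigma'}(dx)
\]
in probability. Both sides are quadratic in $h$, and the limit has a positive leading coefficient, so the minima converge as well. By Fatou's lemma,
\begin{equation}\label{first}
\liminf\E\|f^\perp\|^2\ge2\int_{\mathcal A}\min_hF(x,h)\,\mu_{\sigma'}(dx).
\end{equation}

\medskip\noindent$\bullet$ \emph{Approximate invariance.}
Fix $X$ with $\min_jN_j\ge c\eta m\ge3$. Let $\mathsf Q$ be the law of $Z$ given $X$. Its density with respect to $\Pi$ is $L(X,z)=p(X|z)/p(X)$, where $p$ denotes the densities of $X$. This function is positive and smooth in $X$. Differentiating the Gaussian mixtures gives $\nabla_X\log L=\chi\Delta$.

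The group $\mathfrak G=\prod_jSO(N_j)$ acts by $Rz=(Rf,Ry)$ and preserves $\Pi$. By equivariance, $L(X,Rz)=L(R^TXR,z)$. So for $A$ in the Lie algebra of $\mathfrak G$,
\[
\frac d{d\theta}\Big|_{\theta=0}\log L(X,e^{\theta A}z)=\chi\,\langle\Delta(X,z),XA-AX\rangle.
\]
The singular values within one group differ by at most $\eta$, so $\|XA-AX\|_F\le\eta\|A\|_F$. Let $\bar{\mathsf Q}$ be the average of $\mathsf Q$ over $\mathfrak G$. Apply \eqref{lsi} to $R\mapsto L(X,Rz)$ and integrate with respect to $\Pi(dz)$. We obtain
\begin{equation}\label{KL}
\KL(\mathsf Q\,\|\,\bar{\mathsf Q})\le\frac{C\chi^2\eta^2}{\eta m}\,\E[\|\Delta\|_F^2\mid X]\le C\eta m\,\E[\|\Delta\|_F^2\mid X].
\end{equation}

\medskip\noindent$\bullet$ \emph{The missed part cannot be predicted.}
Define $f^\dagger$ by $f_j^\dagger=f_j^\perp\mathbf 1\{\|f_j\|^2\le2C_0N_j/m\}$, and put $f^\dagger=0$ if $\min_jN_j<c\eta m$. Given $(K,X)$, the vector $f$ is centred Gaussian with covariance at most $C_0I/m$. It follows that $\E\|f^\perp-f^\dagger\|^2\to0$.

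The measure $\bar{\mathsf Q}$ is invariant under $\mathfrak G$. So its conditional law of $f$ given $y$ is invariant under the stabiliser of $y$. Given $y$ and the norms $\|f_j\|,\|f_j^\perp\|$, the $f_j^\perp$ are therefore independent and uniform on spheres in spaces of dimension $N_j-1$. A uniform vector of norm $a$ in $\R^N$ is sub-Gaussian with variance factor $a^2/N$. Hence, with $b=3C_0/m$ and for every vector function $\Upsilon(y)$,
\[
\E_{\bar{\mathsf Q}}\exp\Big(b^{-1}\big(\langle\Upsilon(y),f^\dagger\rangle-\tfrac12\|\Upsilon(y)\|^2\big)\Big)\le1.
\]
Choose $\Upsilon(y)=\E_{\mathsf Q}[f^\dagger|y]$. The inequality $\E_{\mathsf Q}\varphi\le\KL(\mathsf Q\|\bar{\mathsf Q})+\log\E_{\bar{\mathsf Q}}e^\varphi$ gives $\E_{\mathsf Q}\|\Upsilon\|^2\le2b\,\KL(\mathsf Q\|\bar{\mathsf Q})$. By \eqref{KL} and \eqref{Delta},
\[
\limsup\E\big\|\E[f^\perp|X,y]\big\|^2\le C\eta/\epsilon.
\]
Insert this and \eqref{first} in \eqref{proj}. Let $\eta\to0$, and then let $\mathcal A$ increase to $U\cap(0,\infty)$. By symmetry, the lower limit of the Bayes risk is at least $\Phi(\sigma',r,v,\mu,\rho)$. Letting $\epsilon\to0$ and using Lemma \ref{le:Psi}(i) completes the proof.
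\end{proof}

\subsubsection*{Completion of the proof}
Fix $\eta>0$. By Lemma \ref{le:small} and $V\le v\wedge\Psi$, there is $\sigma_0>0$ such that, for $\sigma\le\sigma_0$, we have $\cB_m\ge(1-\eta)\Psi-v$ for all $m$, and $\cB_m\ge(1-\eta)\Psi$ for $m\ge2/\eta$.

By Lemma \ref{le:Psi}, the function $\Psi(\sigma,1,v)$ extends to a positive continuous function on the compact set $[\sigma_0,\infty]\times[0,\infty]$, equal to $1$ at infinity. Together with the monotonicity of $\cB_m$, this makes Lemma \ref{le:core} uniform on that set. So there is $m_0$ such that $\cB_m\ge(1-\eta)\Psi$ for all $m\ge m_0$ and all $\sigma,r,v$.

For small $\delta$, the finitely many blocks with $m_\ell<m_0$ have $\sigma_\ell\le\sigma_0$, and their $v_\ell$ sum to at most $C/n$. Under independent priors on the blocks the Bayes risks add up. The theorem follows. \qed

\subsection{Proofs of Theorem \ref{th:exact} and Proposition \ref{pr:explicit}}
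Pinsker's maximisation \cite{Pinsker} gives
\[
\mathcal P_n=\sum_\ell v_\ell\big(1-(\ell/L)^s\big)_+,\qquad\text{where }\sum_\ell v_\ell\ell^{2s}\big((L/\ell)^s-1\big)_+=M^2.
\]
Comparison with integrals yields $\mathcal P_n\asymp n^{-2s/(2s+p)}$, and the stated equivalent if $m_\ell\sim\kappa\ell^{d-1}$. By Lemma \ref{le:Psi}, $\psi(\sigma)\asymp1\wedge\sigma^2$, so $\mathcal D_\delta\asymp(\delta^2)^{1\wedge2s/(p-1)}$. By \eqref{sandwich},
\begin{equation}\label{PD}
\mathcal P_n\vee\mathcal D_\delta\le\mathcal R_{n,\delta}\le\mathcal D_\delta+2\mathcal P_n.
\end{equation}
This gives the order of $\mathcal R_{n,\delta}$ and shows that $1/n=o(\mathcal R_{n,\delta})$. Taking suprema over $(r_\ell)$ in Theorems \ref{th:up} and \ref{th:low} proves Theorem \ref{th:exact}.

We turn to the rest of the proposition. If $2s\ge p-1$, the equivalent of $\mathcal D_\delta$ follows from $\psi(\sigma)\le\sigma^2$ and $\psi(\sigma)\sim\sigma^2$ at $0$. If $2s<p-1$, it follows from $\sigma_\ell^2\sim\kappa Q_1^2\delta^2\ell^{p-1}$, since $\sigma^{-4s/(p-1)}\psi(\sigma)$ is continuous and vanishes at $0$ and at $\infty$.

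If $\mathcal P_n=o(\mathcal D_\delta)$, then \eqref{PD} gives $\mathcal R_{n,\delta}\sim\mathcal D_\delta$. Lemma \ref{le:Psi}(ii) also gives $\Psi\le(1+\eta)V+C_\eta r\psi(\sigma)$ for every $\eta>0$. Hence $\mathcal R_{n,\delta}\sim\mathcal P_n$ if $\mathcal D_\delta=o(\mathcal P_n)$.

Let $2s>p-1$. For fixed $\sigma_0$, the blocks with $\sigma_\ell>\sigma_0$ contribute $o(\delta^2)$ to $\sum_\ell\Psi$ and to $\sum_\ell\Psi_0$, uniformly over the Sobolev ball. By Lemma \ref{le:Psi}(iii), we may thus replace $\Psi$ with $\Psi_0=V+\sigma^2r$ in the definition of $\mathcal R_{n,\delta}$. Given $\eta>0$, choose $\ell_0$ so that the blocks $\ell>\ell_0$ contribute at most $\eta\delta^2$ to $\sum_\ell\sigma_\ell^2r_\ell$. The blocks $\ell\le\ell_0$ contribute $O(1/n)$ to $\sum_\ell V$. Writing $\theta M^2=\sum_{\ell>\ell_0}\ell^{2s}r_\ell$, and noting that the equivalent of $\mathcal P_n$ is proportional to $(M^2)^{p/(2s+p)}$, we obtain the upper bound in \eqref{mixed}. For the lower bound, take Pinsker's sequence for the budget $\theta M^2$, and add the remaining budget to a block that maximises $m_\ell\ell^{2\nu-2s}$. \qed

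\subsection{Proof of Theorem \ref{th:d1}}
Put $\alpha=s/\nu\in(0,1)$. For a standard Gaussian variable $B$ and $q\ge1$, define
\[
b_q(t)=\sup_{1\le\theta\le q}\E\big(1-\theta\tanh(t(\theta t+B))\big)^2.
\]
Then $b_1(t)$ is the Bayes risk for estimating a uniform sign $\theta$ from $\theta t+B$, and the Bayes rule is $x\mapsto\tanh(tx)$. As $b_1(t)\le1/(1+t^2)$, the function $t^{2\alpha}b_1(t)$ attains its maximum at some $t_0>0$. All classes below have $Q_1=1/t_0$. With $t_\ell=a_\ell/\delta$, we then have $\ell^{-2s}=\delta^{2\alpha}(t_\ell/t_0)^{2\alpha}$.

Consider estimators of the form $h(X_\ell)y_\ell$, whose risk at level $\ell$ is $f_\ell^2\,\E(1-K_\ell h(X_\ell))^2$. The last expectation equals $1$ for $h=0$. It is at most $b_q(t_\ell)$ for $h(x)=a_\ell^{-1}\tanh(t_\ell x/\delta)$. It is at most $4/t_\ell^2$ if $1/h(x)$ is the point of $\{k:|k|\ge a_\ell\}$ nearest to $x$. So the minimax risk for the parameters $(M,q)$ is at most $C_qM^2\delta^{2\alpha}$, where
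\[
C_q=\sup_{t>0}\,(t/t_0)^{2\alpha}\min\{1,4t^{-2},b_q(t)\}.
\]
We have $C_q\le C_\infty:=4t_0^{-2\alpha}$ for all $q$. Since $b_q\to b_1$ locally uniformly, we also have $\limsup_{q\downarrow1}C_q\le b_1(t_0)$.

Fix $A>1$ so large that
\begin{equation}\label{A}
\E\big(\tanh(t_0(At_0+B))-1/A\big)^2>2C_\infty/A^2.
\end{equation}
This is possible because the left side tends to $1$ as $A\to\infty$. Suppose that, for a sequence $q_j\downarrow1$, some family of estimators is asymptotically minimax both for $(M,q)=(1,q_j)$ and for $(M,q)=(1/A,A)$.

For each $j$, take a large integer $L$ and $\delta=L^{-\nu}$. Consider the three parameters
\[
(K_\ell,f_\ell)=(a_\ell,0)\ \text{ for }\ell\ne L,\qquad(K_L,f_L)=(\theta t_0\delta,\ L^{-s}/\theta),\qquad\theta\in\{1,-1,A\}.
\]
The first two belong to the first class and the third to the second. All three give the same $y$. The data other than $X_L$ are independent of $X_L$, and their law does not depend on $\theta$. Let $h_j(x)$ be $L^s$ times the conditional expectation of the estimate of $f_L$ given $X_L=\delta x$. By Jensen's inequality, if $L=L(j)$ is large enough,
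\[
\max_{\theta=\pm1}\E\big(h_j(\theta t_0+B)-\theta\big)^2\le b_1(t_0)+o(1),\qquad
\E\big(h_j(At_0+B)-1/A\big)^2\le2C_\infty/A^2.
\]
The excess Bayes risk of a rule is its squared $L^2$ distance to the Bayes rule. So the first inequality forces $h_j(x)\to\tanh(t_0x)$ almost everywhere along a subsequence. By Fatou's lemma, the second inequality then contradicts \eqref{A}. \qed

\end{document}
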